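\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A parity proof for unavoidable patterns in bipartite topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C_{k,k}$ be the straight-line drawing of $K_{k,k}$ whose two parts lie on two parallel lines. Keszegh, Suk, Tardos, and Zeng proved that a copy of $C_{k,k}$ appears, up to weak isomorphism, in every simple drawing of a complete bipartite graph with parts of size $2(k-1)^4+1$ and $2^{k^{5k}}$. We give a short proof of their theorem, based on the fact that two closed curves in the plane cross an even number of times. A separate refinement shows that parts of size $2k-1$ and $2^{O(k^2\log k)}$ already suffice. Here $2k-1$ is best possible.
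\end{abstract}

\section{Introduction}

A \textit{simple topological graph} is a drawing of a graph in the plane, with points as vertices and Jordan arcs as edges, in which no edge has a vertex in its interior and two edges have at most one common point, which is a shared endpoint or a proper crossing. Two such drawings are \textit{weakly isomorphic} if some isomorphism of the underlying graphs preserves both crossing and non-crossing pairs of edges. We write $C_{k,k}$ for the drawing of $K_{k,k}$ by segments between $k$ points on one line and $k$ points on a parallel line.

In 1998, Negami \cite{Ne} used Ramsey's theorem for $4$-uniform hypergraphs to show that $C_{k,k}$ is unavoidable in large simple drawings of complete bipartite graphs. The unavoidable drawings of complete graphs were determined by Pach, Solymosi, and T\'oth \cite{PST} (see \cite{SZ} for a better bound), and those of complete multipartite graphs by Balogh, Parada, and Salazar \cite{BPS}. Recently, Keszegh, Suk, Tardos, and Zeng obtained a quantitative form of Negami's theorem in which one part has only polynomial size.

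\begin{theorem}[\cite{KSTZ}]\label{main}
Let $G$ be a complete bipartite simple topological graph with parts $U$ and $V$. If $|U|>2(k-1)^4$ and $|V|\ge 2^{k^{5k}}$, then $G$ has a subgraph weakly isomorphic to $C_{k,k}$.
\end{theorem}

\noindent The proof in \cite{KSTZ} sorts the drawings of a $4$-cycle into five types, shows by a geometric argument that four of the types are transitive, and applies an Erd\H{o}s--Szekeres type lemma on monotone paths. It then uses Ramsey's theorem on the pairs of $V$, and rules out the fifth type by the non-planarity of $K_{3,3}$.

The purpose of this paper is to give a simpler proof. We keep the application of Ramsey's theorem from \cite{KSTZ} and replace the other steps by the pigeonhole principle and one count modulo~$2$. The idea is to fix a vertex $o\in V$ and to compare only those vertices of $V$ whose edges cross the star of $o$ in the same way. For two such vertices, the crossings between their stars obey an explicit formula, namely \eqref{eq:key} below. No classification of drawings, orientation of crossings, or transitivity is needed, and for $k\ge 3$ only $4k-1$ vertices of $U$ are used. Both ingredients have a history: Pach, Solymosi, and T\'oth \cite{PST} sorted edges by their crossings with a fixed star, and parity counts for closed curves were used by Kleitman \cite{Kl} for crossing numbers and by Lov\'asz, Pach, and Szegedy \cite{LPS} for thrackles.

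\smallskip

The authors of \cite{KSTZ} suspected that $|V|$ can be taken single exponential in a power of $k$. With some more work, the same idea confirms this and also gives the exact threshold for $|U|$.

\begin{theorem}\label{sharp}
For $k\ge2$, the conclusion of Theorem~\ref{main} holds whenever $|U|\ge 2k-1$ and $|V|\ge (4k)^{9k^2}$. For $|U|=2k-2$ it can fail, however large $V$ is.
\end{theorem}

\noindent By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, an $n$-vertex graph with no $K_{s,t}$ has $O_{s,t}(n^{2-1/s})$ edges. Also, $C_{s,s}$ contains a non-crossing zigzag path with $2s-1$ edges. Thus Theorem~\ref{sharp} has the following consequence, which improves the savings of order $k^{-4}$ in the exponents obtained in \cite{KSTZ}.

\begin{corollary}\label{cor}
Let $k\ge2$, and let $G$ be a simple topological graph on $n$ vertices. If no subgraph of $G$ is weakly isomorphic to $C_{k,k}$, then $G$ has $O_k(n^{2-1/(2k-1)})$ edges. If $G$ has no non-crossing path with $k$ edges, then $G$ has $O_k(n^{2-1/(k+1)})$ edges.
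\end{corollary}

Section~\ref{sec:parity} contains the whole proof of Theorem~\ref{main}. Theorem~\ref{sharp} is proved in Section~\ref{sec:sharp}, and Section~\ref{sec:remarks} has two remarks. Throughout, we assume that no three edges cross at the same point; a small perturbation achieves this without changing which edges cross. Logarithms are binary.

\section{Unavoidable patterns via parity}\label{sec:parity}

We start with three standard facts. The first says that two closed curves cross an even number of times, and the second is the usual bound in Ramsey's theorem. The third (see \cite{Wo}) is needed in this section only for $k=2$.

\begin{lemma}\label{parity}
Let $\alpha$ and $\beta$ be cycles in a simple topological graph with exactly one common vertex $v$. The number of crossings between edges of $\alpha$ and edges of $\beta$ is odd if and only if the edges of $\alpha$ and $\beta$ alternate around $v$.
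\end{lemma}

\begin{proof}
Color the regions into which $\beta$ cuts the plane like a chessboard. A walk once around $\alpha$ changes color an even number of times. It does so at every crossing with $\beta$, and it does so at $v$ exactly when the edges alternate.
\end{proof}

\begin{lemma}[\cite{ES}]\label{ramsey}
For $r\ge2$, every $r$-coloring of the pairs of an $r^{rk}$-element set has a monochromatic $k$-element subset.
\end{lemma}

\begin{lemma}\label{c4}
A $4$-cycle in a simple topological graph has at most one crossing.
\end{lemma}

\begin{proof}
Let the cycle be $vav'b$, and let $va$ cross $v'b$ at $c$. The arcs $cv$, $vb$, $bc$ form a Jordan curve. The arcs $ca$ and $cv'$ leave this curve on the same side and do not return to it, so $a$ and $v'$ are on the same side. The edge $v'a$ can meet the curve only by crossing $vb$, at most once. Hence it does not meet the curve.
\end{proof}

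Now let $G$ be a complete bipartite simple topological graph with parts $U$ and $V$, and fix a vertex $o\in V$. Call $v,v'\in V\setminus\{o\}$ \textit{twins} if, for every $u\in U$, the edges $vu$ and $v'u$ cross the same edges incident to $o$. This is an equivalence relation with at most $2^{|U|^2}$ classes. A \textit{chain} for an ordered pair $(v,v')$ is a sequence $w_1,\dots,w_k$ of distinct vertices of $U$ such that
\begin{equation*}
vw_i \text{ crosses } v'w_j \quad\Longleftrightarrow\quad i<j.
\end{equation*}

\begin{lemma}\label{key}
If $|U|=4k-1$, then every pair $(v,v')$ of distinct twins has a chain.
\end{lemma}

\begin{proof}
List $U$ as $p,u_1,\dots,u_{4k-3},q$ in the cyclic order of the edges around $v$. Put $\chi(a,b)=1$ if $va$ crosses $v'b$, and $\chi(a,b)=0$ otherwise. For $i\ne j$, consider the $4$-cycles
\begin{equation*}
\alpha=v\,u_i\,o\,q\qquad\text{and}\qquad \beta=v\,u_j\,v'\,p .
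\end{equation*}
Their only common vertex is $v$, and their edges alternate around $v$ exactly when $i<j$. Since $v$ and $v'$ are twins, each of the edges $ou_i$ and $oq$ crosses both or neither of $vu_j,v'u_j$, and both or neither of $vp,v'p$. So these two edges of $\alpha$ cross $\beta$ an even number of times. The other two edges, $vu_i$ and $vq$, can cross $\beta$ only in $v'u_j$ and $v'p$. Lemma~\ref{parity} therefore gives
\begin{equation}\label{eq:key}
\chi(u_i,u_j)\equiv [i<j]+\chi(u_i,p)+\chi(q,u_j)+\chi(q,p) \pmod 2,
\end{equation}
where $[i<j]$ is $1$ if $i<j$ and $0$ otherwise.

The pair $(\chi(u_i,p),\chi(q,u_i))$ takes at most four values, so it is the same for some $k$ of the $4k-3$ indices $i$. When $i$ and $j$ range over these indices, the sum of the last three terms of \eqref{eq:key} is constant. If it is even, the corresponding vertices form a chain in increasing order of their indices. If it is odd, they form a chain in decreasing order.
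\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $k=1$ is trivial. For $k=2$, some $4$-cycle has a crossing because $K_{3,3}$ is not planar, and this cycle is weakly isomorphic to $C_{2,2}$ by Lemma~\ref{c4}.

Let $k\ge3$. Then $m:=4k-1\le 2(k-1)^4$, so we may delete vertices until $|U|=m$. Put $r=m^k$. Since $m\le k^3$ and $\log r\le 3k\log k\le k^3$, we have
\begin{equation*}
\log\big(2^{m^2}r^{rk}\big)\le k^6+k^{3k+4}<k^{5k}.
\end{equation*}
Hence some class of twins has at least $r^{rk}$ vertices. Order this class arbitrarily, and color each pair $v<v'$ in it by a chain for $(v,v')$, which exists by Lemma~\ref{key}. There are at most $r$ colors, so Lemma~\ref{ramsey} gives vertices $v_1<\dots<v_k$ all of whose pairs have the same chain $w_1,\dots,w_k$. Thus, for $s<t$, the edges $v_sw_i$ and $v_tw_j$ cross exactly when $i<j$. This is the crossing pattern of $C_{k,k}$, as one sees by placing $w_i$ at $(0,i)$ and $v_s$ at $(1,-s)$.
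\end{proof}

\section{A single exponential bound}\label{sec:sharp}

In this section, we prove Theorem~\ref{sharp}. The bound above is double exponential because there are exponentially many possible chains. By replacing parities with winding numbers, we will find chains made of consecutive vertices.

Let $k\ge2$ and $|U|=m=2k-1$. We work on the sphere, direct all edges from $V$ to $U$, and again fix $o\in V$. Call $v,v'\in V\setminus\{o\}$ \textit{strong twins} if their edges lead to the vertices of $U$ in the same counterclockwise cyclic order, and if for every $u\in U$, each edge incident to $o$ crosses neither of $vu,v'u$, or both from left to right, or both from right to left. There are at most $m!\,3^{m^2}$ classes of strong twins.

Fix distinct strong twins $v,v'$. For distinct $a,b\in U$, let $Z_{ab}$ be the directed closed curve $v\,a\,v'\,b$. By Lemma~\ref{c4}, it is either a Jordan curve with two faces, or a figure eight with three faces. In the second case, two of the faces are bounded by a single loop of the figure eight, and we call them \textit{lobes}. The boundary of each lobe contains only one of $a$ and $b$.

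\begin{lemma}\label{empty}
If $Z_{ab}$ has a crossing, then its lobes contain no vertex of $U\setminus\{a,b\}$. If it has no crossing, then the edges from $o,v,v'$ appear in opposite cyclic orders around $a$ and around $b$.
\end{lemma}

\begin{proof}
Label the faces of $Z_{ab}$ by winding numbers, so that the label increases by one when we cross $Z_{ab}$ from right to left. Up to an additive constant, the labels are $0,1$ for a Jordan curve and $-1,0,1$ for a figure eight. So a face is determined by its label.

Let $F$ be the face containing $o$, and follow an edge $ow$, where $w\in U$. The curve $Z_{ab}$ traverses $va$ forwards and $v'a$ backwards, so the changes of label at the crossings of $ow$ with these two edges cancel. The same holds for $vb$ and $v'b$. Hence the last piece of $ow$ lies in $F$. It follows that $F$ contains $U\setminus\{a,b\}$ and has both $a$ and $b$ on its boundary. In particular, $F$ is not a lobe. If $Z_{ab}$ is a Jordan curve, then $oa$ and $ob$ arrive at it from the same side. As the curve passes through $a$ from $v$ to $v'$ and through $b$ from $v'$ to $v$, the two cyclic orders are opposite.
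\end{proof}

Write $a\to b$ if $va$ crosses $v'b$ from left to right. The next proof follows an edge out of a triangle, in the manner of the transitivity argument in \cite{KSTZ}.

\begin{lemma}\label{slide}
If $a\to b$, and $z$ lies strictly between $a$ and $b$ in the counterclockwise order from $a$ to $b$, then $z\to b$ and $a\to z$.
\end{lemma}

\begin{proof}
Let $c$ be the crossing of $va$ and $v'b$. The arcs from $c$ to $v,v',a,b$ leave $c$ in this counterclockwise order. So the lobe $L$ with corners $c,v,b$ lies to the left of both crossing edges, and the lobe $L'$ with corners $c,v',a$ lies to the right of both. Consequently, $L$ fills the counterclockwise angle from $va$ to $vb$ at $v$, and $L'$ fills the counterclockwise angle from $v'a$ to $v'b$ at $v'$. Thus $vz$ starts into $L$, and $v'z$ starts into $L'$.

By Lemma~\ref{empty}, both edges must leave their lobes. Adjacent edges do not cross, so $vz$ leaves $L$ across $v'b$, from left to right. This says that $z\to b$. Likewise, $v'z$ leaves $L'$ across $va$, from right to left, which says that $a\to z$.
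\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}, first part]
We show that $(v,v')$ has a chain consisting of $k$ consecutive vertices of the common cyclic order, read in one of the two directions. A chain for $(v',v)$ read backwards is a chain for $(v,v')$, so we are free to exchange $v$ and $v'$.

Walk around the cyclic order of $U$ in steps of length $k-1$. After $m$ steps we are back at the start. Since $m$ is odd, some step joins vertices $a,b$ around which the edges from $o,v,v'$ have the same cyclic order. By Lemma~\ref{empty}, $Z_{ab}$ has a crossing. One of the two crossing edges passes the other from left to right, so after exchanging $v,v'$ or $a,b$ if necessary, we have $a\to b$.

Let $a=w_1,w_2,\dots,w_\ell=b$ be the counterclockwise interval from $a$ to $b$, so that $\ell\in\{k,k+1\}$. Lemma~\ref{slide} gives $w_i\to w_\ell$ for all $i<\ell$, and a second application gives $w_i\to w_j$ for all $i<j$. By Lemma~\ref{c4}, $vw_j$ does not cross $v'w_i$ for $i<j$. Hence $w_1,\dots,w_k$ is a chain.

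Within one class of strong twins, there are only $2m$ sequences of this form. Since
\begin{equation*}
m!\,3^{m^2}\,(2m)^{2mk}<(4k)^{k^2}(4k)^{4k^2}(4k)^{4k^2}\le |V|,
\end{equation*}
some class has at least $(2m)^{2mk}$ vertices. We finish as in the proof of Theorem~\ref{main}, now with $r=2m$ colors.
\end{proof}

\subsection{Construction: Proof of the second part of Theorem~\ref{sharp}}

We use Zarankiewicz's classical drawing. Put $V$ on the $y$-axis and $U$ on the $x$-axis, with $k-1$ vertices of $U$ on each side of the origin, and draw all edges straight. Any $k$ vertices of $U$ include two on opposite sides of the origin, and a $4$-cycle through these two has no crossing. But every $4$-cycle of $C_{k,k}$ has a crossing. \qed

\section{Related problems and concluding remarks}\label{sec:remarks}

\noindent\textbf{1.} For $k\ge3$, the proof in Section~\ref{sec:parity} uses simplicity only modulo $2$. Suppose that edges may cross any finite number of times, but adjacent edges cross an even number of times. Counting all crossings modulo $2$, the same proof finds a $K_{k,k}$ in which the pairs of edges that cross an odd number of times are exactly the crossing pairs of $C_{k,k}$. Drawings of complete graphs under other relaxations of simplicity were studied by Weinberger and Zeng \cite{WZ}.

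\medskip

\noindent\textbf{2.} There are $n$-vertex graphs with $\Omega_k(n^{2-2/(k+1)})$ edges and no $K_{k,k}$ at all \cite{ESp}. So the best possible saving in the first exponent of Corollary~\ref{cor} lies between $1/(2k-1)$ and $2/(k+1)$. Its exact value remains open. So does the right size of $V$ in Theorem~\ref{sharp}: a construction in \cite{KSTZ} shows that $2^{\Omega(k)}$ vertices are necessary, while our bound is $2^{O(k^2\log k)}$.

\end{document}
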